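\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{mainquestion*}{Main Question}
\newtheorem*{question*}{Question}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\forces}{\Vdash}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{[\![\,#1\,]\!]}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}

\title[Embedding the universe into $L$]{Embedding the universe into the constructible universe}
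\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove it relatively consistent with \ZFC\ that $V\neq L$ and yet there is an embedding $j:V\to L$, a map for which $x\in y$ if and only if $j(x)\in j(y)$. This answers a question of Hamkins. The embedding is definable without parameters. It arises from a definable proper class $Z$ of ordinals with a universal extension property: every function from a subset of $Z$ into $L$ is the restriction of a constructible function. The model is a class-forcing extension of $L$, and no large cardinals are needed. It follows that every countable model of $\ZFC+V=L$ has a top-extension that satisfies $V\neq L$ but is definably isomorphic to a submodel of its own constructible universe.
\end{abstract}

\maketitle

\section{Introduction}

Hamkins and Woodin~\cite{HW17} found a $\Sigma_2$ definition of a finite set with a universal extension property. Whatever set it defines in a countable model of \ZFC, it defines any prescribed larger finite set of that model in a suitable top-extension. Their theorem is one of several in which an apparently narrow part of set theory turns out to have room for everything. Barwise~\cite{Bar71} proved that every countable model of \ZF\ has an end-extension satisfying $\ZFC+V=L$, and Hamkins and Williams~\cite{HW22} combined his theorem with a universal finite sequence. Hamkins~\cite{Ham13} proved that every countable model of set theory embeds into its own constructible universe. An \emph{embedding} here is a map $j$ such that
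$$x\in y\quad\longleftrightarrow\quad j(x)\in j(y),$$
that is, an isomorphism with a submodel, which need not be transitive.

These arguments take place outside the model and rely on its countability. Indeed, the embedding theorem can fail for uncountable models~\cite{FGH17}. Hamkins~\cite{Ham13} asked whether the universality of $L$ could be a fact of the set-theoretic universe itself.

\begin{mainquestion*}[Hamkins]
Can there be an embedding $j:V\to L$ when $V\neq L$?
\end{mainquestion*}

The known partial results point toward a negative answer. Hamkins, Woodin and Magidor, with contributions from Asper\'o, Schindler and Hayut, announced in~\cite{Ham15} that such an embedding implies that the \GCH\ holds above $\aleph_0$ and that $0^\sharp$ does not exist, and that there is no such embedding if $V$ is a nontrivial set-forcing extension of an inner model. So neither large cardinals nor set forcing will provide an example. We show that the answer is nevertheless affirmative, even for definable embeddings.

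\begin{maintheorem*}
There is a formula $\varphi(x,y)$ without parameters such that, if \ZFC\ is consistent, then so is
$$\ZFC\ +\ V\neq L\ +\ \text{``$\varphi$ defines an embedding $j:V\to L$.''}$$
Specifically, let $M$ be a countable model of $\ZFC+V=L$, and let $\mu$ be an uncountable regular cardinal of $M$ with no inaccessible cardinal above it. Then $M$ has a class-forcing extension satisfying \ZFC\ and the following.
\begin{enumerate}
 \item Every sequence of ordinals of length less than $\mu$ is constructible, but some subset of $\mu$ is not.
 \item The class $Z$ of limit cardinals $\alpha$ of $L$ for which $(\alpha^{+++})^L$ is not regular is a proper class, and every function from a subset of $Z$ into $L$ is the restriction of a constructible function.
 \item The formula $\varphi$ defines an embedding $j:V\to L$.
\end{enumerate}
\end{maintheorem*}

The hypothesis on inaccessible cardinals costs nothing in consistency strength, since any model can be cut off at the least inaccessible above $\mu$.

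The work lies in statement (2). By (1), the class $Z$ can have no constructible subset of order type $\mu$, and the forcing that adds such sets at higher cardinals cannot be ${\leq}\mu$-closed. In section~\ref{Section.Game} we introduce a game that provides a substitute for closure. In section~\ref{Section.Special} we obtain the extension property at one cardinal at a time, and in section~\ref{Section.Main} we iterate through the ordinals. The last section treats top-extensions and a version of the theorem that preserves all cofinalities.

Our tree forcing descends from the perfect-set forcing of Kanamori~\cite{Kan80} and the uncountable Miller forcing of Friedman and Zdomskyy~\cite{FZ10}, and our game is a relative of the games on Boolean algebras studied by Jech~\cite{Jec84}. The idea of making a generic class definable by coding it into the cardinals goes back to McAloon~\cite{McA71}. The \GCH\ coding used in~\cite{HW17} is ruled out by the results quoted above, and we use a pattern of cofinalities in its place.

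\section{Background}\label{Section.Background}

\subsection{Interpolation sets}

Call a set of ordinals $A$ an \emph{interpolation set} if every function $f:A\to L$ is the restriction of a constructible function. In particular, every subset of $A$ then has the form $A\cap b$ with $b\in L$. Subsets of interpolation sets are interpolation sets. A class of ordinals is an \emph{interpolation class} if all its subsets are interpolation sets.

\begin{lemma}\label{Lemma.Embedding}
If $Z$ is a proper interpolation class with $0\notin Z$, then there is an embedding $j:V\to L$, uniformly definable from $Z$.
\end{lemma}

\begin{proof}
Let $\seq{z_\xi}_\xi$ be the increasing enumeration of $Z$. Every set of ordinals has the form $\set{\xi\mid z_\xi\in b}$ for some $b\in L$, and every set is coded by a set of ordinals. Using the position in the $L$-order of the least $b$ that codes $x$ in this way, we may define an injection $\tau:V\to Z$.

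Say that a set is \emph{tagged} by the nonzero ordinal $z$ if $z$ is its only ordinal element. A tagged set is never an ordinal. Define $j$ by $\in$-recursion. Given $y$, let $\theta$ be least such that $j(x)\in L_\theta$ for all $x\in y$, and let $b$ be the $L$-least set of ordinals with $b\cap Z=\set{\tau(x)\mid x\in y}$. There is such a $b$, because the initial segments of $Z$ are interpolation sets. Let
$$j(y)=\{\tau(y)\}\cup\set{w\in L_\theta\mid w\text{ is tagged by an element of }b}.$$
This set is constructible and is tagged by $\tau(y)$. If $x\in y$, then $j(x)\in j(y)$. Conversely, if $j(x)\in j(y)$, then $\tau(x)\in b\cap Z$, and so $x\in y$.
\end{proof}

The next lemma is the pigeonhole obstruction behind the set-forcing result of~\cite{Ham15}. We shall use it for our coding.

\begin{lemma}\label{Lemma.Pigeonhole}
Suppose that $L[G]$ is an extension by forcing of size at most $\theta$ which adds a subset of some $\mu\leq\theta$. Then every interpolation set of $L[G]$ has order type less than $(\theta^+)^L$.
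\end{lemma}

\begin{proof}
Any set of ordinals $A=\dot A^G$ is the union of the constructible sets $\set{a\mid p\forces a\in\dot A}$ for $p\in G$. If $A$ has order type at least $\theta^+$, then so does one of these sets. If $A$ is an interpolation set, all subsets of that set are constructible, and hence so are all subsets of $\mu$.
\end{proof}

\subsection{Iterations}

From now on we work in $L$, except when we pass explicitly to an extension. Boolean algebras are complete, and conditions are identified with their Boolean values. If a nonzero Boolean value lies below a condition $q$, then below that value there is a condition extending $q$ in the actual order of the forcing. We always choose strengthenings in this way.

An \emph{iterand} over $\B$ is a set $D$ of \emph{terms}, together with a $\B$-name for a preorder of $D$ in which some fixed term is forced to be greatest. Thus the terms belong to the ground model, although their order depends on the generic filter. An \emph{iteration} over $\B$ is given by iterands $D_\xi$ for $\xi<\gamma$, with full support. Its conditions are the sequences $q=p\concat u$ with $0\neq p\in\B$ and $u\in\prod_{\xi<\gamma}D_\xi$. We put $q'\leq q$ when $p'\leq p$ and $q'\restrict\xi\forces q'(\xi)\leq q(\xi)$ for every $\xi$. Each $D_\xi$ is an iterand over the completion of the iteration up to $\xi$. These completions form a chain of complete subalgebras. We write $\B*D$ for an iteration of length one.

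\subsection{Class forcing}

A definable class forcing $\P$ is \emph{pretame} if for every definable sequence $\seq{D_\xi\mid\xi<\theta}$ of dense classes and every $q\in\P$, there are $q^*\leq q$ and a set $\seq{d_\xi\mid\xi<\theta}$ such that each $d_\xi\of D_\xi$ is predense below $q^*$. We use the following standard theorem; see~\cite[chapter~2]{Fri00} and~\cite{HKS18}. If $\P$ is pretame over a countable model of $\ZFC+V=L$, then the forcing relations are definable, the truth lemma holds, and every generic extension satisfies \ZFC\ without the power set axiom, including collection and the well-ordering theorem, in the language with a predicate for the generic filter. For an ill-founded ground model, the extension is formed as usual as a quotient of the class of names.

\section{The fusion game}\label{Section.Game}

A \emph{plan} in $\B$ is a sequence $e=\seq{e_i\mid i\in I}$ of elements of $\B$, indexed by a set of ordinals. We regard it as a name, whose \emph{value} is
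$$e^G=\set{i\in I\mid e_i\in G}.$$
When $I$ is an ordinal, it is the \emph{length} $\lh(e)$. A \emph{subplan} of $e$ is a plan $e'$ indexed by a subset of $I$, with $e'_i\leq e_i$. A plan is \emph{constant} if all its entries are $1$.

The \emph{fusion game} for $e$ below a nonzero $p\in\B$ has one inning for each $i\in I$, played in increasing order. In inning $i$, the \emph{builder} offers some $x_i\leq p\wedge e_i$, possibly $0$. Her opponent replies with some $y_i\leq x_i$, which must be nonzero if $x_i$ is. The builder wins if the \emph{outcome}
$$p\wedge\bigwedge_{i\in I}(\neg e_i\vee y_i)$$
is nonzero. That is, she needs a single condition below $p$ forcing that $y_i\in G$ for every $i\in e^G$. The plan is \emph{fusible} if she has a winning strategy below every nonzero $p$.

Constant plans of finite length are fusible, since the builder can offer $p$ and then always the previous reply. In the trivial algebra, every plan is fusible.

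\begin{lemma}\label{Lemma.Plans}\
\begin{enumerate}
 \item Every subplan of a fusible plan is fusible.
 \item If $\seq{p\wedge e_i\mid i\in I}$ is fusible for densely many $p$, then $e$ is fusible.
 \item Suppose that $I$ is divided into consecutive intervals $J_i$ for $i<\eta$, that each $e\restrict J_i$ is fusible, and that there is a fusible plan $\seq{c_i\mid i<\eta}$ with $e_a\leq c_i$ whenever $a\in J_i$. Then $e$ is fusible. In particular, a concatenation of two fusible plans is fusible.
 \item If $e$ is fusible, then $e^G$ is forced to be an interpolation set.
 \item If $e$ is fusible and $P\of\B$ is dense, then for densely many $p$ there is a subplan $e'$, with the same index set and with entries in $P\cup\{0\}$, such that $p\forces e^G=(e')^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Read $e'_i=0$ at omitted indices. When a winning strategy for $e$ offers $x_i$, offer $x_i\wedge e'_i$. If this is nonzero, pass the reply to the strategy. Otherwise tell the strategy that the reply was $x_i$, in which case the outcome for $e$ will be disjoint from $e'_i$. The outcome for $e$ therefore lies below the outcome for $e'$.

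(2) The two plans have the same game below $p$, and a strategy winning below $p$ also wins below any weaker element.

(3) Follow a winning strategy for $c$ below $p$. When it offers $x_i\neq 0$, play the innings in $J_i$ by a winning strategy for $e\restrict J_i$ below $x_i$, and return the outcome of that play as the reply $y_i$. When it offers $0$, offer $0$ throughout $J_i$. If $p^*$ is the outcome for $c$ and $a\in J_i$, then $p^*\wedge e_a\leq y_i\wedge e_a$, which lies below the reply made in inning $a$.

(4) Suppose that $p$ forces $\dot f:e^G\to L$. Against a winning strategy below $p$, let the opponent reply to each nonzero offer with a $y_i$ that decides $\dot f(i)$ to be some $g(i)$. This play takes place in $L$, so $g\in L$, and the outcome forces that $g$ extends $\dot f$.

(5) Let the opponent always reply in $P\cup\{0\}$. The outcome forces that the plan of replies has the same value as $e$.
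\end{proof}

We next describe the iterands that preserve fusibility. They allow us to accumulate a sequence of strengthenings, each of which is to take effect only if a certain Boolean value lies in the generic filter.

An iterand $D$ over $\B$ is \emph{$\eta$-absorbing} if for every $u_0\in D$ there is a \emph{rule} of the following kind. The rule receives pairs $(z_j,v_j)\in\B\times D$ one at a time, and for each $i\leq\eta$ it produces a term $u_i$ from the pairs with $j<i$. Provided that $z_j\forces v_j\leq u_j$ for all $j<i$ and that $\seq{z_j\mid j<i}$ is fusible, we require
$$\forces u_i\leq u_j\qquad\text{and}\qquad z_j\forces u_i\leq v_j\qquad\text{for all }j<i.$$

\begin{lemma}\label{Lemma.Transfer}
A plan of length $\eta$ that is fusible in $\B$ remains fusible in the completion of any iteration of $\eta$-absorbing iterands over $\B$.
\end{lemma}

\begin{proof}
We use induction on the length $\gamma$ of the iteration. Let $e$ be the plan. It suffices to win below a condition $p\concat u_0$. The builder uses a winning strategy for $e$ in $\B$ below $p$, and she computes sequences of terms $u_i$ by running at each coordinate $\xi<\gamma$ the rule starting from $u_0(\xi)$.

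When the strategy offers $x_i\neq0$, she offers $x_i\concat u_i$, and she strengthens the reply to a condition $q_i=y_i\concat v_i\leq x_i\concat u_i$. She passes $y_i$ to the strategy and $(q_i\restrict\xi,\,v_i(\xi))$ to the rule at $\xi$. When the strategy offers $0$, she offers $0$ and passes $(0,u_i(\xi))$ to the rules. The Boolean values passed to the rule at $\xi$ form a subplan of $e$, which by induction is fusible in the algebra at $\xi$. So all the rules continue to operate.

By induction on the coordinates, $y_i\concat u_\eta\leq q_i$ whenever $y_i\neq0$. Hence if $p^*$ is the outcome in $\B$, then $p^*\concat u_\eta$ lies below the outcome of the actual play.
\end{proof}

\section{Special cases of the main theorem}\label{Section.Special}

We now add an interpolation set at a single cardinal, while preserving the shorter fusible plans.

\begin{theorem}\label{Theorem.One-stage}
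Let $\kappa$ be an uncountable regular cardinal. Let $\A$ be a Boolean algebra with a dense subset of size at most $\kappa$, in which the constant plan of length $\omega$ is fusible. Then there is an iteration $\A*S*Q$ such that:
\begin{enumerate}
 \item $S$ and $Q$ have at most $\kappa^+$ terms and are $\eta$-absorbing for every $\eta<\kappa$.
 \item In the completion of $\A*S*Q$ there is a fusible plan $\dot A$ of length $\kappa$ whose value is forced to be cofinal in $\kappa$.
\end{enumerate}
\end{theorem}

Starting from the trivial algebra and applying the theorem at $\aleph_1,\ldots,\aleph_n$ in turn already gives a nontrivial extension of $L$ with interpolation sets cofinal in each of these cardinals. We do not assume that $\kappa$ remains regular, and this freedom will be used for the coding. The proof occupies the rest of the section.

\subsection{The reservoir}

The iterand $S$ adds a cofinal set $X\of\kappa$, from which $Q$ will select the interpolation set. The terms of $S$ are the fusible plans in $\A$ of length less than $\kappa$. In the extension, $s'\leq s$ when $\lh(s')\geq\lh(s)$ and $(s')^G\cap\lh(s)=s^G$.

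For plans $s,s'$ in any algebra and a Boolean value $z$, let $s\oplus_z s'$ be the plan $s$ followed by the entries $z\wedge s'_a$ for $\lh(s)\leq a<\lh(s')$. Lemma~\ref{Lemma.Plans}(1,3) and the regularity of $\kappa$ give the following fact.
\begin{itemize}
 \item[$(\oplus)$] Suppose that $i<\kappa$, that $\seq{z_j\mid j<i}$ is fusible, and that $s_0$ and the $s'_j$ are fusible plans of length less than $\kappa$. Let $s_{j+1}=s_j\oplus_{z_j}s'_j$, taking unions at limits. Then $s_i$ is a fusible plan of length less than $\kappa$.
\end{itemize}
This recursion is a rule witnessing that $S$ is $\eta$-absorbing for all $\eta<\kappa$.

Let $\B$ be the completion of $\A*S$, let $X$ be the union of the values of the terms in the generic filter, and let $\dot X=\seq{X_d\mid d<\kappa}$ be the plan with $X_d=\bv{d\in X}$. We shall use four properties of $\B$.
\begin{itemize}
 \item It has a dense subset $P$ of size at most $\kappa$, by lemma~\ref{Lemma.Plans}(5) and $\kappa^{<\kappa}=\kappa$.
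 \item The constant plan of length $\omega$ is fusible in $\B$, by lemma~\ref{Lemma.Transfer}.
 \item For each $\delta<\kappa$, the plan $\dot X\restrict\delta$ is fusible in $\B$. Indeed, it agrees below densely many conditions with a fusible plan of $\A$, so lemmas~\ref{Lemma.Transfer} and~\ref{Lemma.Plans}(1,2) apply.
 \item For each nonzero $p\in\B$, we have $p\wedge X_d\neq0$ for all sufficiently large $d<\kappa$, since a term can be extended by a string of zeros and then a $1$.
\end{itemize}

For the rest of this section, plans are in $\B$ unless otherwise stated, and $G$ is generic for $\B$. In $L[G]$ we have:
\begin{itemize}
 \item[$(*)$] The value of a fusible plan of length less than $\kappa$ has cardinality less than $\cf(\kappa)$. In particular, $\cf(\kappa)>\omega$.
\end{itemize}
Otherwise the value could be mapped cofinally into $\kappa$, and a constructible extension of that map would contradict the regularity of $\kappa$ in $L$.

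\subsection{Records}

The conditions of $Q$ will be trees whose splitting nodes have large sets of successors. The notion of largeness must allow the opponent to impose a separate demand on every successor, and it must survive long sequences of such demands. We arrange this by having each potential successor play its own fusion game. Stationarily many successors will have anticipated any given plan for the demands.

A \emph{node} is a subset of $X$ in $L[G]$ that is bounded in $\kappa$. Let $\mathcal E$ be the set of fusible plans of length less than $\kappa$ with entries in $P\cup\{0\}$. It has size $\kappa$. Enumerate it as $\seq{t^\nu\mid\nu<\kappa}$, with repetitions, so that $\lh(t^\nu)\leq\nu$. Every node $t$ is the value of a subplan of some $\dot X\restrict\delta$, and hence by lemma~\ref{Lemma.Plans}(5) of some $t^\nu$. The least such $\nu$ is the \emph{site} $\nu(t)$ of $t$. Distinct nodes have distinct sites, and $t\of\nu(t)$.

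In $L$, choose disjoint stationary subsets of $\kappa$, one for each triple $(\nu,p,e)\in\kappa\times P\times\mathcal E$. We say that the members $d$ of such a set have \emph{type} $(\nu,p,e)$. By discarding an initial segment of each set, we may assume that $d>\nu$ and $p\wedge X_d\neq0$. For each such $d$, fix a winning strategy $\sigma_d$ in the fusion game for $e$ below $p\wedge X_d$. We let $\sigma_d$ offer $0$ in all innings from $\lh(e)$ on. Let $\Sigma_\nu$ be the set of $d$ whose type begins with $\nu$.

A \emph{record at $\nu$} is a triple $\rho=(k,C,r)\in L$ such that:
\begin{itemize}
 \item $k$ is a fusible plan of length less than $\kappa$, and $C$ is club in $\kappa$;
 \item $r=\seq{r^d_i\mid d\in\Sigma_\nu,\ i<\lh(k)}$, where for each $d$, the sequence $\seq{r^d_i\mid i<\lh(k)}$ is a legal sequence of replies to $\sigma_d$.
\end{itemize}
In $L[G]$, the record determines the set
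$$Y(\rho)=\set{d\in\Sigma_\nu\cap C\cap X\mid r^d_i\in G\text{ for all }i\in k^G}.$$

\begin{lemma}\label{Lemma.Unbounded}
For every record $\rho$, it is forced that $Y(\rho)$ is unbounded in $\kappa$.
\end{lemma}

\begin{proof}
By lemma~\ref{Lemma.Plans}(5), below any given condition there is $p\in P$ forcing $k^G=e^G$ for some $e\in\mathcal E$ of the same length as $k$. There are arbitrarily large $d\in C$ of type $(\nu,p,e)$. For any such $d$, the replies $r^d_i$ form a complete play against $\sigma_d$. Its outcome is nonzero, lies below $p\wedge X_d$, and forces $d\in Y(\rho)$.
\end{proof}

For records at the same site, say that $\rho'=(k',C',r')$ \emph{continues} $\rho=(k,C,r)$ if $\lh(k')\geq\lh(k)$, $C'\of C$ and $r'$ extends $r$. This is a relation in $L$. In $L[G]$, say that $\rho'$ \emph{refines} $\rho$ if it continues $\rho$ and $(k')^G\cap\lh(k)=k^G$. Refinement is a preorder, and it implies $Y(\rho')\of Y(\rho)$. For $z\in\B$, define
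$$\rho\oplus_z\rho'=\begin{cases}(k\oplus_z k',\,C',\,r')&\text{if $\rho'$ continues $\rho$,}\\ \rho&\text{otherwise.}\end{cases}$$
This is a record, and the operation has the following properties.
\begin{itemize}
 \item[(R1)] It is forced that $\rho\oplus_z\rho'$ refines $\rho$.
 \item[(R2)] If $z\in G$ and $\rho'$ refines $\rho$, then $\rho\oplus_z\rho'$ refines $\rho'$.
 \item[(R3)] A sequence of fewer than $\kappa$ such operations, whose values $z_j$ form a fusible plan, has a limit record, which is forced to refine all its predecessors.
\end{itemize}
For (R3), take the union of the plans, the intersection of the clubs and the union of the arrays of replies, and use $(\oplus)$. A \emph{frame} is a function $F\in L$ that assigns to each $\nu<\kappa$ a record at $\nu$.

\subsection{Trees}

Work in $L[G]$. Write $s\sqsubseteq t$ when the node $s$ is an initial segment of the node $t$. The \emph{immediate successors} of $t$ are the nodes $t\cup\{d\}$ with $d$ above all elements of $t$. A node is \emph{splitting} in a set $T$ if at least two of its immediate successors are in $T$. A chain of nodes is \emph{bounded} if its union is bounded in $\kappa$. A \emph{tree} is a nonempty set $T$ of nodes such that:
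\begin{itemize}
 \item $T$ is closed under initial segments and under unions of bounded chains;
 \item every node of $T$ has a splitting extension in $T$;
 \item the union of a nonempty bounded chain of splitting nodes is splitting.
\end{itemize}
Every $s\in T$ has a least splitting extension, which is comparable with all extensions of $s$ in $T$. For $s=\emptyset$, this is the \emph{stem} of $T$. The nodes of $T$ comparable with $s$ form a tree $T\restrict s$.

\begin{lemma}\label{Lemma.Intersection}
Let $\mathcal T$ be a nonempty family of fewer than $\cf(\kappa)$ trees, linearly ordered by inclusion. Suppose that every node that is splitting in all of them has at least two immediate successors in $\bigcap\mathcal T$. Then $\bigcap\mathcal T$ is a tree, and its splitting nodes are those that are splitting in every member of $\mathcal T$.
\end{lemma}

\begin{proof}
Only the existence of splitting extensions needs proof. If $t\in\bigcap\mathcal T$ is not splitting in some member, then its unique immediate successor there belongs to all members. So every node of $\bigcap\mathcal T$ has an immediate successor in $\bigcap\mathcal T$, and therefore extends to a cofinal set $b\of X$ all of whose bounded initial segments are in $\bigcap\mathcal T$. For each $T\in\mathcal T$, the set of $\delta<\kappa$ for which $b\cap\delta$ is splitting in $T$ is closed. It is unbounded, since $b$ must pass through the least splitting extension of each of its bounded initial segments. As $\cf(\kappa)$ is uncountable and greater than $|\mathcal T|$, these sets have unbounded intersection.
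\end{proof}

A tree $T$ \emph{obeys} the frame $F$ if $t\cup\{d\}\in T$ whenever $t$ is splitting in $T$ and $d\in Y(F(\nu(t)))$. Note that such a $d$ lies above all elements of $t$. The tree of all nodes obeys every frame.

The terms of $Q$ are the pairs $(\dot T,F)$, where $F$ is a frame and $\dot T$ is forced to be a tree obeying $F$. A name that has this property only below some condition can be made into a term by using the tree of all nodes elsewhere. In $L[G]$, we put $(T',F')\leq(T,F)$ when
\begin{center}
$T'\of T$, and $F'(\nu(t))$ refines $F(\nu(t))$ for every splitting node $t$ of $T'$.
\end{center}
This is a preorder. The tree of all nodes, with the records $(\emptyset,\kappa,\emptyset)$, is a greatest term. A tree is determined by the set of sites of its nodes, so we may take the names to be given by $\kappa$-sequences from $\B$. Since $|\A|,|\B|\leq 2^\kappa=\kappa^+$, both $S$ and $Q$ have at most $\kappa^+$ terms.

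\begin{lemma}\label{Lemma.Q-absorbing}
The iterand $Q$ is $\eta$-absorbing for every $\eta<\kappa$.
\end{lemma}

\begin{proof}
Suppose that the rule has produced $(\dot T_j,F_j)$ and receives $z_j$ and $(\dot T',F')$. Let $T_{j+1}$ be $T'$ if $z_j\in G$, and $T_j$ otherwise. Let $F_{j+1}(\nu)=F_j(\nu)\oplus_{z_j}F'(\nu)$ for every $\nu$. By (R1), $F_{j+1}$ refines $F_j$ at every site. By (R2), if $z_j\in G$, then it refines $F'$ at the sites of the splitting nodes of $T'$. So $T_{j+1}$ obeys $F_{j+1}$ in either case, and the new term has the required properties.

At a limit $i$, let $F_i$ be given at each site by (R3), and let $T_i=\bigcap_{j<i}T_j$. In $L[G]$, the tree $T_j$ depends only on the part below $j$ of the set $\set{j'<i\mid z_{j'}\in G}$. By $(*)$, there are therefore fewer than $\cf(\kappa)$ distinct trees in this intersection. If $t$ is splitting in all of them, then $t\cup\{d\}$ belongs to all of them for every $d$ in the unbounded set $Y(F_i(\nu(t)))$. By lemma~\ref{Lemma.Intersection}, $T_i$ is a tree, and it obeys $F_i$.
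\end{proof}

\subsection{Fusion}

Let $\C$ be the completion of $\B*Q$. Let $A\of X$ be the union of the stems of the trees in the generic filter, and let $\dot A$ be the corresponding plan in $\C$. By lemma~\ref{Lemma.Unbounded} and density, $A$ is cofinal in $\kappa$. Its bounded initial segments lie in every tree of the generic filter. By lemmas~\ref{Lemma.Transfer} and~\ref{Lemma.Q-absorbing}, each $\dot X\restrict\delta$ is fusible in $\C$, and hence so is every bounded part of $\dot A$. We must show that the whole of $\dot A$ is fusible.

Write $y_a$ for the opponent's reply in inning $a$. Say that a condition \emph{secures} an interval $J$ if it forces that $y_a$ is in the generic filter for every $a\in A\cap J$. The opponent may lengthen the stem far beyond the current inning, so we first show that the builder can catch up.

\begin{lemma}\label{Lemma.Catch-up}
Let $q\in\B*Q$ and $\gamma<\kappa$. The builder can play the innings from $\gamma$ on, with offers below $q$, so as to reach some $\delta$ with $\gamma<\delta<\kappa$ and a condition $(z,(\dot T,F))\leq q$ that secures $[\gamma,\delta)$, where $z$ forces that the stem of $\dot T$ is contained in $\delta$.
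\end{lemma}

\begin{proof}
Let $q=(p,u_0)$ and $\delta_0=\gamma$. The builder uses a winning strategy for the constant plan of length $\omega$ in $\B$ below $p$, whose offers $x_n$ are necessarily nonzero. She also runs the rule of lemma~\ref{Lemma.Q-absorbing}, which produces terms $u_n=(\dot T_n,F_n)$.

In round $n$, she chooses a nonzero $x_n'\leq x_n$ and $\delta_{n+1}>\delta_n$ such that $x_n'$ forces the stem of $\dot T_n$ to be contained in $\delta_{n+1}$. She plays the innings in $[\delta_n,\delta_{n+1})$ by a winning strategy for that part of $\dot A$ below $(x'_n,u_n)$. She then chooses $(z_n,v_n)\leq(x'_n,u_n)$ below the outcome, passes $z_n$ to the first strategy, and passes $(z_n,v_n)$ to the rule.

Let $\delta=\sup_n\delta_n$ and $z=\bigwedge_n z_n$, which is nonzero. The condition $(z,u_\omega)$ extends each $(z_n,v_n)$, and so it secures $[\gamma,\delta)$. If $z\in G$, then the stems of the $T_n$ form a chain whose union is contained in $\delta$. This union is splitting in every $T_n$, and hence in $T_\omega$. So the stem of $T_\omega$ is contained in $\delta$.
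\end{proof}

\begin{proof}[Proof of theorem~\ref{Theorem.One-stage}]
It remains to describe a winning strategy for $\dot A$ below a given condition $q$. The builder first applies lemma~\ref{Lemma.Catch-up} with $\gamma=0$. She obtains $\delta$ and a condition $(p,(\dot T_\delta,F_\delta))\leq q$ securing $[0,\delta)$, where $p$ forces that the stem of $\dot T_\delta$ is contained in $\delta$.

The rest of the play is divided into \emph{rounds}, the first of which is round $\delta$. Round $d$ occupies an interval of innings $[d,d')$, and the next round is $d'$. Taking suprema at limits, the rounds are indexed by a club $E\of\kappa$. At the start of round $d$, the builder has a term $(\dot T_d,F_d)$, which is forced to extend the earlier ones.

Suppose that $d\in\Sigma_\nu$ and $F_d(\nu)=(k,C,r)$. Let $x^d$ be the offer of $\sigma_d$ in inning $\lh(k)$, following the replies $r^d_i$. Let
$$b_d=p\wedge x^d\wedge\bv{\dot T_d\text{ has a splitting node $t$ with $\nu(t)=\nu$ and }t\cup\{d\}\in\dot T_d}.$$
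If $b_d=0$, or if $d$ has no type, then the round is \emph{idle}. The builder offers $0$ in inning $d$, keeps her term and sets $d'=d+1$.

Otherwise, below $b_d$ the node $t$ is unique, and she applies lemma~\ref{Lemma.Catch-up} with $\gamma=d$ to the condition $\bigl(b_d,(\dot T_d\restrict(t\cup\{d\}),F_d)\bigr)$. This gives $d'$ and a stronger condition $(z_d,(\dot U_d,H_d))$ securing $[d,d')$, where $z_d$ forces that the stem of $\dot U_d$ is contained in $d'$. Define
$$T_{d'}=\begin{cases}\set{s\in T_d\mid t\cup\{d\}\not\sqsubseteq s}\cup U_d&\text{if }z_d\in G,\\ T_d&\text{otherwise,}\end{cases}$$
$$F_{d'}(\xi)=\begin{cases}F_d(\xi)\oplus_{z_d}H_d(\xi)&\text{if }\xi>d,\\ F_d(\xi)&\text{if }\xi\leq d.\end{cases}$$
When $z_d\in G$, we have replaced the part of $T_d$ above $t\cup\{d\}$ by the subtree $U_d$, and the result is a tree. The splitting nodes of $U_d$ contain $d$, so their sites exceed $d$, and by (R2) the frame $F_{d'}$ refines $H_d$ at those sites. All other splitting nodes of $T_{d'}$ have the same immediate successors as in $T_d$. By (R1), therefore, $(\dot T_{d'},F_{d'})$ is a term, forced to extend $(\dot T_d,F_d)$.

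At limit rounds she intersects the trees and takes the limit frame. The limit argument of lemma~\ref{Lemma.Q-absorbing} applies, because $z_d\leq b_d\leq X_d$, and so the values $z_d$ used so far form a subplan of a bounded part of $\dot X$. This completes the description of the strategy.

Let us find a condition securing all of $\kappa$. The record $F_d(\nu)$ is the same for all $d\in E$ with $d\geq\nu$. Call it $(k,C,r)$. For every $d\in\Sigma_\nu$, the strategy $\sigma_d$ has a next offer $x^d$ after this record, and since $d>\nu$, this agrees with the notation above when $d\in E$. Extend $r$ to $r^*$ by one further reply for each $d$, namely $z_d$ if $d$ is a round that was not idle, and $x^d$ otherwise. These replies are legal. Let
$$F^*(\nu)=(k\concat\seq{1},\ C\cap E,\ r^*).$$
The whole play took place in $L$, so $F^*$ is a frame. It is forced to refine every $F_d$ at every site.

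Now work in $L[G]$, with $p\in G$. Call a node \emph{free} if it is splitting in every $T_d$. Unions of nonempty bounded chains of free nodes are free. Round $d$ affects whether a node is splitting only if the node contains $d$, and splitting is preserved at limits. Hence a splitting node of $T_d$ that is contained in $d$ is free. In particular, the stem of $T_\delta$ is free. Let
$$T^*=\Bigl\{\,s\in\bigcap_{d\in E}T_d\ \Bigm|\ d\in Y\bigl(F^*(\nu(s\cap d))\bigr)\text{ whenever $d\in s$ and $s\cap d$ is free}\,\Bigr\}.$$
This set contains the stem of $T_\delta$ and is closed under initial segments and unions of bounded chains.

Suppose that $t\in T^*$ is free and $d\in Y(F^*(\nu(t)))$. Since each tree obeys its frame, $t\cup\{d\}$ belongs to all the trees, and hence to $T^*$. Furthermore $d\in E$, and the last reply recorded for $d$ in $F^*(\nu(t))$ belongs to $G$, so $x^d\in G$. Thus $b_d\in G$. It follows that round $d$ was not idle, that this last reply was $z_d$, and that $z_d\in G$. Let $t'$ be the stem of $U_d$. It is splitting in $T_{d'}$ and contained in $d'$, so it is free. No node strictly between $t$ and $t'$ is splitting in $T_{d'}$. We have shown:
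\begin{itemize}
 \item[$(**)$] If $t\in T^*$ is free and $d\in Y(F^*(\nu(t)))$, then $z_d\in G$, and every node of $T^*$ comparable with $t\cup\{d\}$ lies in $U_d$. The stem $t'$ of $U_d$ is a free node of $T^*$ with $t\cup\{d\}\sqsubseteq t'\of d'$.
\end{itemize}

Any $s\in T^*$ extending the stem of $T_\delta$ has a longest free initial segment $t$. If $s\neq t$, then by $(**)$ and the maximality of $t$, the node $s$ is an initial segment of the corresponding $t'$. So every node of $T^*$ has a free extension in $T^*$. By lemma~\ref{Lemma.Unbounded}, the splitting nodes of $T^*$ are exactly its free nodes. Thus $T^*$ is a tree obeying $F^*$, and we have a condition
$$q^*=(p,(\dot T^*,F^*))\leq(p,(\dot T_\delta,F_\delta))\leq q.$$

Consider a generic filter containing $q^*$, and let $a\in A$. If $a<\delta$, then $y_a$ is in the filter, since $[0,\delta)$ was secured at the outset. Otherwise, let $t$ be the longest free initial segment of $A\cap a$, and let $d\leq a$ be the least element of $A\setminus t$. Then $(**)$ applies, and $t'$ is an initial segment of $A$. By the maximality of $t$, it is not an initial segment of $A\cap a$. So $a\in t'$, and hence $a\in[d,d')$.

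Choose $(T,F)\leq(T^*,F^*)$ in the generic filter whose stem extends $t\cup\{d\}$. Then $T\of U_d$ by $(**)$. At the site of any splitting node of $T$, the frame $F$ refines $F^*$, which refines $F_{d'}$, which refines $H_d$. Therefore $(T,F)\leq(U_d,H_d)$, and the condition $(z_d,(\dot U_d,H_d))$ belongs to the generic filter. Since it secures $[d,d')$, the reply $y_a$ belongs to the filter as well. So $q^*$ lies below the outcome of the play, and the builder has won.
\end{proof}

\section{Proof of the main theorem}\label{Section.Main}

Work in the model $M$ of the main theorem, which we continue to call $L$. Cardinals and their successors are those of $L$ unless we say otherwise. Every limit cardinal above $\mu$ is singular.

\subsection{The iteration}

We define an iteration over the trivial algebra, with a \emph{stage} for each cardinal from $\mu$ on. Let $P_\alpha$ be the iteration of the stages below $\alpha$, and let $\B_\alpha$ be its completion.

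A singular stage $\alpha$ has one coordinate, which chooses a bit. Its terms are the $\B_\alpha$-names, up to equivalence, for elements of the three-element order with two incompatible conditions $0$ and $1$ below a trivial condition. This iterand is $\eta$-absorbing for every $\eta$: mix the names at successor steps, and take the eventual value at limits. Let $Z$ be the class of singular stages at which the bit is $1$.

A regular stage $\kappa$ is \emph{skipped} if $\kappa=\alpha^+$ or $\kappa=\alpha^{++}$ for some $\alpha\in Z$, and otherwise it is \emph{active}. Let $w\in\B_\kappa$ be the Boolean value of the assertion that $\kappa$ is active. We apply theorem~\ref{Theorem.One-stage} to the algebra $\B_\kappa$ below $w$, and use the resulting $S$ and $Q$ as the next two coordinates, declaring that $\neg w$ forces all their terms to be equivalent. They are still $\eta$-absorbing for $\eta<\kappa$, since we can pass $z_j\wedge w$ to the original rule. Write $X_\kappa$ and $A_\kappa$ for the two sets added at an active stage. The plan $\dot A_\kappa$, whose entries lie below $w$, is fusible in $\B_{\kappa^+}$ by lemma~\ref{Lemma.Plans}(2).

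Let us check the hypotheses of theorem~\ref{Theorem.One-stage}. Inductively, the coordinates at stage $\alpha$ have at most $\alpha^{++}$ terms. For singular $\lambda$ it follows that $|P_\lambda|\leq\lambda^\lambda=\lambda^+$, and so $\B_{\lambda^+}$ has a dense subset of size at most $\lambda^+$. For regular $\kappa$, the theorem shows that $\B_{\kappa^+}$ has a dense subset of size at most $\kappa^+$. Lemma~\ref{Lemma.Transfer} gives the following.
\begin{itemize}
 \item[$(\dagger)$] A fusible plan in $\B_\alpha$, whose length is less than every regular cardinal $\kappa\geq\alpha$, remains fusible in all the later algebras.
\end{itemize}
This applies to each $\dot A_\kappa$. It also applies to the constant plans of length less than $\mu$ in the trivial algebra $\B_\mu$, which provides the other hypothesis of the theorem. At stage $\mu$, the iterand $S$ is just the forcing to add a Cohen subset of $\mu$, and so $X_\mu\notin L$.

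\begin{lemma}\label{Lemma.Cofinalities}
Let $\lambda>\mu$ be singular, and let $G_\lambda\of P_\lambda$ be generic. Let $W\supseteq L[G_\lambda]$ be a model of \ZFC\ with the same ordinals, in which each ordinal below $\mu$ and each $A_\kappa$ for active $\kappa<\lambda$ is an interpolation set. Then for every limit cardinal $\alpha<\lambda$, the ordinal $\alpha^{+++}$ has cofinality greater than $\alpha$ in $W$, and it is regular in $W$ if and only if $\alpha\notin Z$.
\end{lemma}

By $(\dagger)$ and lemma~\ref{Lemma.Plans}(4), the hypotheses hold for $W=L[G_\lambda]$.

\begin{proof}
Since $W$ has no new sequences of ordinals of length less than $\mu$, the regular cardinals up to and including $\mu$ remain regular. If $\kappa<\kappa'<\lambda$ are active, then $\cf^W(\kappa)<\cf^W(\kappa')$. For otherwise $A_\kappa$, being cofinal in $\kappa$, could be mapped cofinally into $\kappa'$, and a constructible extension of the map would contradict the regularity of $\kappa'$ in $L$.

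These strictly increasing cofinalities are regular cardinals of $L$. Since every $\mu^{+n}$ is active, it remains regular, and this settles the case $\alpha\leq\mu$. Infinitely many stages are active between any two consecutive limit cardinals above $\mu$. So by induction on the limit cardinals $\alpha>\mu$, the cofinalities of the active stages below $\alpha$ are unbounded in $\alpha$. As $\alpha$ is singular, every active stage above it has cofinality greater than $\alpha$. This applies to $\alpha^{+++}$, which is always active. If $\alpha\notin Z$, then $\alpha^+$, $\alpha^{++}$ and $\alpha^{+++}$ are all active, with strictly increasing cofinalities above $\alpha$, and so all three remain regular.

Suppose that $\alpha\in Z$, and let $\kappa=\alpha^{+++}$. Since two stages were skipped, the extension before stage $\kappa$ is just $L[G_\alpha]$, an extension by forcing of size at most $\alpha^+$. Each bounded initial segment of $X_\kappa$ is the value of a fusible plan in $\B_\kappa$, and hence is an interpolation set in $L[G_\alpha]$. By lemma~\ref{Lemma.Pigeonhole}, it has order type less than $\alpha^{++}$. So $X_\kappa$ is a cofinal subset of $\kappa$ of order type at most $\alpha^{++}$.
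\end{proof}

\subsection{The class forcing}

We now restrict the choice of bits so that $Z$ itself will be an interpolation class. A condition in $\P$ of \emph{height} $\lambda$, where $\lambda>\mu$ is singular, is a condition $q\in P_\lambda$ for which the plan
$$\seq{\,q\wedge\bv{\alpha\in Z}\mid\alpha<\lambda\,}$$
is fusible in $\B_\lambda$. For such a $q$, let $q'\leq q$ when $q'$ has height at least $\lambda$ and its restriction $q'\restrict\lambda$ to the stages below $\lambda$ extends $q$ in $P_\lambda$.

Every element of $P_{\mu^{+\omega}}$ belongs to $\P$. If $q\in\P$ has height $\lambda$, then all its extensions in $P_\lambda$ belong to $\P$, by lemma~\ref{Lemma.Plans}(1). By $(\dagger)$ and lemma~\ref{Lemma.Plans}(3), we can also extend $q$ to any greater height by setting all the new bits to $0$, or all but one of them. Consequently, a generic filter $G\of\P$ induces generic filters $G_\lambda\of P_\lambda$ for all $\lambda$, and $Z$ is unbounded in the ordinals.

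\begin{lemma}\label{Lemma.Class-fusion}
Suppose that $q\in\P$ has height $\lambda$, that $e$ is a fusible plan in $\B_\lambda$ of length $\eta\leq\lambda$, and that $\seq{D_i\mid i<\eta}$ is a definable sequence of dense subclasses of $\P$. Then there are $q^*\leq q$, a set $I\of\eta$ and a sequence of conditions $q_i\in D_i$ for $i\in I$, such that whenever $p\leq q^*$ and $p\restrict\lambda\leq e_i$, we have $i\in I$ and $p$ is compatible with $q_i$. In particular, a generic filter containing $q^*$ contains $q_i$ for every $i$ in the value of $e$.
\end{lemma}

\begin{proof}
We follow the proof of lemma~\ref{Lemma.Transfer}, but allow the heights to grow. Fix a winning strategy for $e$ below $q$. We construct a continuous nondecreasing sequence of singular cardinals $\lambda_i$, beginning with $\lambda_0=\lambda$, and sequences of terms $u_i$ for the stages in $[\lambda,\lambda_i)$, such that $q\concat u_i\in\P$. From the time a coordinate first appears, its term is governed by the absorbing rule there. Such rules exist because $\eta$ is less than every regular stage from $\lambda$ on.

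If the strategy offers $0$ in inning $i$, we keep the height and pass $(0,u_i(\xi))$ to the rules. Otherwise we put $i$ into $I$. Choose $x\leq q$ in $P_\lambda$ below the offer, and choose $q_i\leq x\concat u_i$ in $D_i$. Let $\lambda_{i+1}$ be the height of $q_i$, and reply to the strategy with $y_i=q_i\restrict\lambda$. At each old coordinate $\xi$, pass $(q_i\restrict\xi,q_i(\xi))$ to the rule. At a new coordinate belonging to a regular stage, start with the term $q_i(\xi)$. At a new bit coordinate, start with the term that agrees with $q_i(\xi)$ if $y_i$ is in the generic filter, and is the bit $0$ otherwise.

The Boolean values passed to any rule form a subplan of $e$, and so by $(\dagger)$ the rules continue to operate, including at limits. By induction on the coordinates,
$$(y_j\concat u_i)\restrict\lambda_{j+1}\leq q_j\qquad\text{for all }j\in I\cap i.$$

We must verify that $q\concat u_i\in\P$. Consider the plan $\seq{(q\concat u_i)\wedge\bv{\alpha\in Z}\mid\alpha<\lambda_i}$. Its part below $\lambda$ is a subplan of the plan associated with $q$, and so is fusible in $\B_{\lambda_i}$ by $(\dagger)$. If $\alpha\in[\lambda_j,\lambda_{j+1})$, then the entry at $\alpha$ lies below $y_j$, by our treatment of the new bits. It therefore lies below $e_j$, and by the displayed inequality, below $q_j\wedge\bv{\alpha\in Z}$. Since $q_j\in\P$, the part of the plan on $[\lambda_j,\lambda_{j+1})$ is fusible in $\B_{\lambda_i}$ by $(\dagger)$. So is $e\restrict i$. By lemma~\ref{Lemma.Plans}(3), the whole plan is fusible, as required.

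At the end, choose $p^*\leq q$ in $P_\lambda$ below the outcome, and let $q^*=p^*\concat u_\eta$. Suppose that $p\leq q^*$ and $p\restrict\lambda\leq e_i$. Then the Boolean value of $p\restrict\lambda$ lies below the reply in inning $i$, and so $i\in I$. Replacing $p\restrict\lambda$ by a common extension of it and $y_i$ turns $p$ into a common extension of $p$ and $q_i$.
\end{proof}

\begin{proof}[Proof of the main theorem]
We first show that $\P$ is pretame. Let $q\in\P$, and let $\seq{D_\xi\mid\xi<\theta}$ be a definable sequence of dense classes. Choose a limit cardinal $\alpha$ above $\theta$ and $\mu$, and let $\kappa=\alpha^{+++}$. We may assume that $q$ has height $\lambda>\kappa$. By lemma~\ref{Lemma.Cofinalities}, $P_\lambda$ forces that $A_\kappa$ has order type greater than $\theta$.

For $a<\kappa$, let $D'_a$ be the class of conditions $p$ of height at least $\lambda$ for which one of the following holds:
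\begin{itemize}
 \item $p\restrict\lambda$ forces that $a$ is not among the first $\theta$ elements of $A_\kappa$;
 \item for some $\xi<\theta$, the condition $p\restrict\lambda$ forces that $a$ is the $\xi$th element of $A_\kappa$, and $p$ extends a member of $D_\xi$.
\end{itemize}
These classes are dense. Apply lemma~\ref{Lemma.Class-fusion} to them and to the plan $\dot A_\kappa$, obtaining $q^*$ and the conditions $q_a$. Form $d_\xi$ by choosing a member of $D_\xi$ above each $q_a$ that falls under the second case with index $\xi$. Any $p\leq q^*$ can be strengthened so that $p\restrict\lambda$ forces some particular $a$ to be the $\xi$th element of $A_\kappa$. It is then compatible with $q_a$, which must therefore fall under the second case with index $\xi$. So $d_\xi$ is predense below $q^*$, and $\P$ is pretame.

Let $G\of\P$ be generic, and let $N=L[G]$. We claim that if $e$ is a fusible plan in $\B_\lambda$ of length at most $\lambda$, where $\lambda>\mu$ is singular, then its value is an interpolation set in $N$. Suppose that $q$ forces $\dot f$ to be a function from this value into $L$. By extending $q$ and using $(\dagger)$, we may assume that $\lambda$ is the height of $q$. Apply lemma~\ref{Lemma.Class-fusion}, where $D_i$ consists of the conditions that either decide $\dot f(i)$ to be a particular element of $L$ or force that it has no such value. The values decided by the $q_i$ form a function $g\in L$, and $q^*$ forces that $g$ extends $\dot f$. This proves the claim.

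In particular, every ordinal below $\mu$ and every $A_\kappa$ is an interpolation set in $N$. So is $Z\cap\lambda$ whenever $G$ contains a condition of height $\lambda$. Thus $Z$ is a proper interpolation class in $N$.

This also gives the power set axiom. Given $\theta$, choose $\lambda$ such that $Z\cap\lambda$ has order type at least $\theta$, and let $z_\xi$ be the $\xi$th element of $Z$. Every subset of $\theta$ in $N$ has the form $\set{\xi<\theta\mid z_\xi\in b}$ for a constructible $b\of\lambda$, and so these subsets form a set by replacement. Since every set of $N$ is equinumerous with an ordinal, $N$ satisfies \ZFC.

Statement (1) holds because the ordinals below $\mu$ are interpolation sets and $X_\mu\notin L$. Lemma~\ref{Lemma.Cofinalities}, with $W=N$, shows that $Z$ is exactly the class defined in statement (2), which therefore holds. Substituting that definition of $Z$ into the definition provided by lemma~\ref{Lemma.Embedding}, we obtain a formula $\varphi$ without parameters, independent of $M$ and $\mu$, that fulfills statement (3).

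Finally, if \ZFC\ is consistent, then there is a countable model of $\ZFC+V=L$ with no inaccessible cardinals, and we may take $\mu$ to be its $\omega_1$.
\end{proof}

\section{Top-extensions and further consequences}

Since the forcing can begin as high as we like, it can be used to build top-extensions in the manner of~\cite{HW17}. Recall that a \emph{top-extension} is one in which all new sets have rank above the old ordinals, while an \emph{end-extension} is required only to add no new elements to old sets.

\begin{corollary}
Every countable model of $\ZFC+V=L$ has a top-extension satisfying $\ZFC+V\neq L$ in which $\varphi$ defines an embedding $j:V\to L$. Every countable model of \ZF\ has an end-extension with these properties.
\end{corollary}

\begin{proof}
By the Keisler--Morley theorem~\cite{KM68}, a countable model $M$ of $\ZFC+V=L$ has a proper countable elementary top-extension $M^+$. Let $\beta$ be an ordinal of $M^+$ above $M$, and let $\mu=|V_\beta|^+$ in $M^+$. Cut off $M^+$ at the least inaccessible cardinal above $\mu$, if there is one, and apply the main theorem. By statement (1), the forcing does not change $V_\beta$, and so the result is a top-extension of $M$. For a countable model of \ZF, first pass to a countable end-extension satisfying $\ZFC+V=L$, by the theorem of Barwise~\cite{Bar71}.
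\end{proof}

The universality of $L$ in our models is not confined to the membership relation.

\begin{corollary}
In the models of the main theorem, every structure in a finite language is isomorphic to a substructure of a constructible structure.
\end{corollary}

\begin{proof}
If $A$ is an interpolation set, then every $f:A^n\to L$ is the restriction of a constructible function. This follows by induction on $n$: choose for each $a\in A$ a constructible $g_a$ extending $f(a,\cdot)$, and then take a constructible extension of $a\mapsto g_a$. Now copy the given structure onto a set $A\of Z$, and fix an ordinal $\lambda\supseteq A$. Extend its operations and the characteristic functions of its relations to constructible functions. Restrict these to $\lambda$, using the value $0$ wherever they are undefined or have a value of the wrong kind.
\end{proof}

We changed cofinalities only in order to make $Z$ definable. If the embedding is allowed to be an additional class, this is unnecessary.

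\begin{theorem}
Let $M$ and $\mu$ be as in the main theorem. Then $M$ has a class-forcing extension $N$ with the same cardinals and cofinalities, satisfying statement (1), and there is an embedding $j:N\to L^N$ such that $\seq{N,\in,j}$ satisfies \ZFC\ in the expanded language.
\end{theorem}

\begin{proof}
Repeat the construction of section~\ref{Section.Main}, but let every regular stage be active, regardless of the bits. Skipping was used only to show that $\alpha^{+++}$ is singular when $\alpha\in Z$, and that fact was used only to define $Z$. So the extension satisfies \ZFC\ with a predicate for $G$, and $Z$ is a proper interpolation class definable from $G$. Lemma~\ref{Lemma.Embedding} provides $j$. As in lemma~\ref{Lemma.Cofinalities}, the map $\kappa\mapsto\cf^N(\kappa)$ is a strictly increasing map from the regular cardinals of $L$ to themselves. Since $\cf^N(\kappa)\leq\kappa$, it is the identity.
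\end{proof}

Statement (2) of the main theorem cannot be achieved with $\mu=\omega$. If $a_0<a_1<\cdots$ belong to an interpolation set, then the map $a_n\mapsto a_{n+1}$ has a constructible extension. The sequence $\seq{a_n\mid n<\omega}$ is then constructible, and consequently so is every $\omega$-sequence of ordinals. The proof of lemma~\ref{Lemma.Embedding}, however, needs only the extension of two-valued functions, and so we leave the following question open.

\begin{question*}
Can there be an embedding $j:V\to L$ when there is a nonconstructible real?
\end{question*}

\end{document}
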